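\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A sharp threshold for local modularity optimization]{A sharp threshold for local modularity optimization on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modularity clustering on random geometric graphs is known to be consistent when the global maximizer is used, but the algorithms in use move single vertices. We determine, up to logarithmic factors, the connection radius at which such moves begin to detect the geometry of the data. For $n$ points in dimension $d$ it is $n^{-1/(d+1)}$ if $d\ge3$, and $n^{-2/7}$ if $d=2$. Above this radius, the thresholding scheme for two communities converges to a weighted mean curvature flow, and limits of local maxima of the modularity have interfaces of constant weighted mean curvature. Below it, the scheme is pinned for all time, and every smooth region is a limit of communities which no single move improves by more than a fixed tolerance. The threshold lies polynomially above the connectivity radius, and polynomially below the radius at which one step of the scheme is consistent.
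\end{abstract}

\maketitle

\section{Introduction}

Many methods for finding communities in a network begin by scoring the partitions of its vertices. The score in widest use is the modularity of Newman and Girvan \cite{NG} (see \cite{MS} for a survey). Maximizing it is NP-hard \cite{Brandes}, and the partitions reported in applications come from local search, in which a vertex changes community when this raises the score. Such moves are the basic step of the Louvain algorithm \cite{Blondel}, of label propagation \cite{RAK}, and of thresholding schemes such as that of Hu, Laurent, Porter and Bertozzi \cite{HLPB}. It is well recognized that they may be led astray (cf. \cite{Good}, \cite{OGP}).

Random geometric graphs are a setting in which one can say what the right answer is. Sample $n$ points from a density on a $d$-dimensional domain, and join those within distance $\e$. Davis and Sethuraman \cite{DS}, using the framework of Garc\'\i a Trillos and Slep\v cev \cite{GTS}, proved that the partitions of maximal modularity into at most $K$ classes converge to balanced partitions of least weighted perimeter. For $d\geq2$ their theorem allows $\e$ to be as small as $n^{-1/d}$, up to logarithms. Related results for Cheeger cuts are due to M\"uller and Penrose \cite{MP}, and rates to Garc\'\i a Trillos, Murray and Thorpe \cite{GMT}. All of these concern global optimizers.

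Here we ask what local search does on the same graphs. There are two parts to the question: how an interface between communities moves, and where it can stop. We show that both are governed by the radius
\[
\e_c=n^{-1/(d+1)}\quad(d\ge3),\qquad\qquad \e_c=n^{-2/7}\quad(d=2).
\]
When $\e$ exceeds $\e_c$ by a power of $\log n$, interfaces move by weighted mean curvature (Theorem \ref{thm:motion}). Moreover, limits of local maxima, with any fixed number of communities, satisfy the Euler--Lagrange equation of the continuum problem of \cite{DS} (Theorem \ref{thm:local}). When $\e$ is smaller than $\e_c$ by a power of $\log n$, interfaces do not move at all, whatever their shape (Theorem \ref{thm:pin}). So in the range $n^{-1/d}\ll\e\ll\e_c$ the global maximizer is consistent, while local moves cannot approach it.

The thresholding scheme goes back to Merriman, Bence and Osher \cite{MBO}. Its convergence in the continuum was proved by Evans \cite{Evans} and Barles and Georgelin \cite{BG}, and for general kernels by Ishii, Pires and Souganidis \cite{IPS}. Van Gennip, Guillen, Osting and Bertozzi \cite{vG} showed that it can freeze on graphs, and Misiats and Yip \cite{MY} located the transition on the square lattice. On random point clouds, convergence to mean curvature flow was obtained by Laux and Lelmi \cite{LL}, for a scheme driven by the graph heat semigroup, and by Ullrich and Laux \cite{UL}, for a median filter. As far as we know, all such results rest on one step of the scheme being close to its continuum counterpart. For our scheme this would require $\e\gg n^{-1/(d+2)}$. Between $\e_c$ and that radius, the sampling noise at a vertex is much larger than the effect of curvature. The noise is also frozen in time, and the interface depends on it. This is the setting of an elastic interface in a quenched medium, for which we refer to \cite{LO} for the physical picture and to \cite{DDS}, \cite{BT} for rigorous results in other models.

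Our main tool is a family of rough correctors for smooth interfaces, which follow the noise and cancel it. To keep a corrector independent of the points it is about to cross, we reveal the sample from far to near, through a dyadic sequence of ever thinner random layers. The correctors replace the consistency step in the Barles--Souganidis method for monotone schemes \cite{BS}. Below the threshold, pinning follows from a counting argument if $d\ge3$. In the plane it is a collective effect. There we construct stable arcs from a stochastic differential equation, and join them by Lipschitz percolation \cite{DDGHS}, a device used for pinning in \cite{DDS}.

Section \ref{sec:model} gives the model and the results, and Section \ref{sec:prelim} sets up local coordinates. The correctors are built in Section \ref{sec:corr}. Theorems \ref{thm:motion} and \ref{thm:local} are proved in Section \ref{sec:above}, and Theorem \ref{thm:pin} in Section \ref{sec:below}. Three technical estimates are deferred to Section \ref{sec:app}.

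\section{Model and Results}\label{sec:model}

\subsection{Graph partitioning by local moves}

We work on the torus $\T=\R^d/\mathbb Z^d$, $d\ge2$, under the following assumptions.
\begin{itemize}
\item[(M)] $X_1,X_2,\dots$ are i.i.d. with a smooth, positive density $\rho$ on $\T$.
\item[(K)] $\eta:\R^d\to[0,\infty)$ is smooth, radial, non-increasing in the radius, and supported in the unit ball. It is normalized so that $P(y):=2\eta(y,0)$ is a probability density on $\R^{d-1}$.
\end{itemize}
Let $\X_n=\{X_1,\dots,X_n\}$, let $\e=\e_n\to0$, and put
\[
k=n\e^d,\qquad \ell=\log n,\qquad \beta=\tfrac12\int\eta(x)|x_d|\,dx=\tfrac12\int P(y)y_1^2\,dy .
\]
The two integrals agree, by polar coordinates. The edge weights are $w_{ij}=\eta((X_i-X_j)/\e)$ for $i\ne j$, and $w_{ii}=0$. For $U\subset\X_n$, write
\[
w_i(U)=\sum_{X_j\in U}w_{ij},\quad d_i=w_i(\X_n),\quad 2m=\sum_id_i,\quad v(U)=\frac1{2m}\sum_{X_i\in U}d_i .
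\]
The modularity of a partition $\mathcal U=\{U_a\}_{a=1}^K$ of $\X_n$, at resolution $\gamma\ge0$, is
\[
Q^\gamma(\mathcal U)=\sum_{a=1}^K\Big(\frac1{2m}\sum_{X_i\in U_a}w_i(U_a)-\gamma\, v(U_a)^2\Big).
\]
The choice $\gamma=1$ is that of \cite{NG}. For $\gamma$ of order $\e$, the balance constraint of the continuum problem becomes a penalty (cf. Subsection 2.4 of \cite{DS}).

Moving $X_i$ from $U_a$ to $U_b$ increases $mQ^\gamma$ by the \emph{gain}
\begin{equation}\label{eq:gain}
w_i(U_b)-w_i(U_a)-\gamma d_i\big(v(U_b)-v(U_a)+d_i/2m\big).
\end{equation}
We call $\mathcal U$ \emph{$\tau$-stable} if no move has gain greater than $\tau$. The local maxima are the $0$-stable partitions, and a local search with tolerance $\tau$ stops at a $\tau$-stable one.

For two communities $U$ and $U^c=\X_n\setminus U$, let $\sigma_U=1$ on $U$ and $\sigma_U=-1$ on $U^c$. The \emph{thresholding scheme} updates all vertices at once:
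\begin{equation}\label{eq:scheme}
U^{j+1}=\Big\{X_i:\ \sum_{l=1}^n\eta\Big(\frac{X_i-X_l}\e\Big)\sigma_{U^j}(X_l)\ge\gamma d_i\big(2v(U^j)-1\big)\Big\}.
\end{equation}
Apart from the small last term in \eqref{eq:gain}, a vertex moves when its gain exceeds $\eta(0)$. For $\gamma=0$ this is weighted majority dynamics.

\subsection{Geometric motion}

Let $d\mu=\rho^2dx/\int\rho^2$. The continuum problem of \cite{DS} is to minimize the perimeter with weight $\rho^2$ among partitions into $K$ sets of equal $\mu$-measure. Let $U$ be a smooth open set with outer normal $\nu$ and mean curvature $H=\dv\nu$. The first variation of its weighted perimeter is given by
\[
H_\rho=H+2\,\partial_\nu\log\rho .
\]
At a critical point of the continuum problem, $H_\rho$ is constant on each interface, and equals the difference of two Lagrange multipliers. For two sets and a penalty $\kappa\geq0$, the associated flow has outward normal velocity
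\begin{equation}\label{eq:flow}
V=-H_\rho-\kappa\,(2\mu(U)-1).
\end{equation}
For $\kappa=0$ it is continued through singularities by the level set equation
\begin{equation}\label{eq:level}
\partial_su=\Delta u-\frac{\nabla u\cdot D^2u\,\nabla u}{|\nabla u|^2}+2\nabla\log\rho\cdot\nabla u .
\end{equation}
This equation satisfies the comparison principle for bounded semicontinuous viscosity sub- and supersolutions. It has a unique continuous solution for each continuous initial datum, and continuous non-decreasing functions of a solution are solutions \cite{GGIS}, \cite{Giga}.

\subsection{Results}

Let $d_*=d+1$ if $d\ge3$, and $d_*=7/2$ if $d=2$, so that $\e_c=n^{-1/d_*}$. The two regimes are:
\begin{itemize}
\item[(I1)] $n\e^{d_*}/(\log n)^{10}\to\infty$;
\item[(I2)] $n\e^{d_*}\log n\to0$.
\end{itemize}
Step $j$ of the scheme corresponds to the time $s_j=\beta\e^2j$.

\begin{theorem}[Motion]\label{thm:motion}
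Suppose (I1) holds. Then the following statements hold almost surely.

(a) Let $\gamma=0$. Let $u$ solve \eqref{eq:level} with a continuous initial datum $u_0$, and let $U^0=\X_n\cap\{u_0>0\}$. Let $\mathcal C$ be a compact subset of $\{u>0\}$, respectively $\{u<0\}$, in $\T\times[0,\infty)$. For all large $n$, if $(X_i,s_j)\in\mathcal C$, then $X_i\in U^j$, respectively $X_i\notin U^j$.

(b) Let $\gamma=\kappa\beta\e/\int\eta$ with $\kappa\geq0$. Let $U(s)$, $0\le s\le S$, be a smooth solution of \eqref{eq:flow}, and let $U^0=\X_n\cap U(0)$. For every $\delta>0$, all large $n$ and all $s_j\le S$, the sets $U^j$ and $\X_n\cap U(s_j)$ coincide outside the $\delta$-neighborhood of $\partial U(s_j)$.
\end{theorem}

Now let $\{U_{n,a}\}_{a=1}^K$ be partitions of $\X_n$, and let $\gamma=\gamma_n$ be bounded. Every subsequence has a further subsequence along which
\begin{equation}\label{eq:sub}
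U_{n,a}\to C_a,\qquad \frac{\gamma\int\eta}{\beta\e}\big(v(U_{n,b})-v(U_{n,a})\big)\to p_{ab}\in[-\infty,\infty]
\end{equation}
for all $a,b$. The first limit is in the Hausdorff sense, and the closed sets $C_a$ may be empty. Let $O_{ab}$ be the complement of $\bigcup_{c\ne a,b}C_c$.

\begin{theorem}[Local maxima]\label{thm:local}
Suppose (I1) holds, and fix $K\ge2$ and $\tau\ge0$. Almost surely, the following is true for every sequence of $\tau$-stable partitions satisfying \eqref{eq:sub}, and all $a\ne b$. Let $x\in C_b\cap O_{ab}$, and let $E$ be a smooth open set with $x\in\partial E$ which is disjoint from $C_b$ near $x$. Then $\partial E$ has $H_\rho(x)\ge p_{ab}$.

In particular, wherever $C_a$ and $C_b$ are the two sides of a smooth hypersurface in $O_{ab}$, the number $p_{ab}$ is finite, and $\partial C_a$ satisfies $H_\rho=p_{ab}$.
\end{theorem}

For $\gamma=1$, finiteness of $p_{ab}$ says that adjacent communities have the same volume up to $O(\e)$. So local maxima also inherit the balance condition. Both theorems fail below the threshold.

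\begin{theorem}[Pinning]\label{thm:pin}
Suppose (I2) holds and $\gamma=O(\e)$. Let $U\subset\T$ be any smooth open set, and let $\tau>0$. Then the following statements hold almost surely.

(a) Let $U^0=\X_n\cap U$. For every $\delta>0$, all large $n$ and all $j\ge0$, the sets $U^j$ and $U^0$ coincide outside the $\delta$-neighborhood of $\partial U$.

(b) There are $\tau$-stable partitions of $\X_n$ into two communities which converge to $\overline U$ and $\T\setminus U$ in the Hausdorff sense.
\end{theorem}

For the standard resolution we have the following complement.

\begin{proposition}\label{prop:standard}
Let $\gamma=1$, $\tau>0$, $k\ge1$ and $n\e^{d+1}\to0$. Start from the partition of $\X_n$ induced by $K$ Lipschitz sets of equal $\mu$-measure. The longest possible sequence of moves, each with gain greater than $\tau$, has length $o(n)$ in probability.
\end{proposition}

\subsection{Discussion}\mbox{}

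{\bf 1.} The exponents can be understood heuristically. A vertex on the interface has about $k$ neighbors. Curvature changes its vote by about $k\e$, and sampling noise changes it by about $\sqrt k$. One step is consistent when $k\e\gg\sqrt k$, that is, when $n\e^{d+2}\gg1$. For $d\ge3$, Theorem \ref{thm:motion} says that a polylogarithmic number of votes suffices. In the plane, measure lengths in units of $\e$. Over a length $L$, the noise bends the interface by $(L^3/k)^{1/2}$, which is of order one when $L=k^{1/3}$. This is the Larkin length \cite{LO}. The interface can then resist a curvature of order $L^{-2}=k^{-2/3}$, and $\e=k^{-2/3}$ means $\e=n^{-2/7}$.

{\bf 2.} For the lattice scheme of \cite{MY}, mean curvature motion requires the mesh to be small compared with the time step. In our notation this reads $\e\gg n^{-1/4}$ in the plane. A random sample therefore unpins at a smaller radius than a grid of the same size.

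{\bf 3.} Several cases are not covered. We use smoothness of $\eta$, which excludes the unweighted graph, and we avoid boundary conditions by working on the torus. We do not identify the dynamics for $\gamma=1$. For that resolution, Proposition \ref{prop:standard} controls the proportion of vertices moved and not the Hausdorff distance, and it does not reach $\e_c$ in the plane. Theorem \ref{thm:pin}(b) uses a positive tolerance. Finally, we consider moves of single vertices only, and not the aggregation phase of \cite{Blondel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson samples}

We say that an event has \emph{overwhelming probability} if it fails with probability $O(n^{-C})$ for every $C$. Let $\Pi$ be a Poisson process of intensity $n\rho$. Conditioned on having $n$ points, an event of probability of order $n^{-1/2}$, it has the law of $\X_n$. So a statement that holds for $\Pi$ with overwhelming probability holds for $\X_n$ almost surely for all large $n$. We estimate compensated Poisson integrals by Bernstein's inequality. If the integrand is bounded by $b$, and its square has integral at most $v$ against the intensity, then the compensated integral exceeds $t$ in absolute value with probability at most $2\exp(-t^2/2(v+bt))$. The same holds for predictable integrands \cite{vdG}.

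Suppose $k\ge n^c$ for some $c>0$. This holds under (I1), since then $k\geq1/\e$ and so $k^{d+1}\ge n$. Divide $\T$ into equal cubes of side about $\e/\ell$. With overwhelming probability, the number of points in every cube is $1+o(1)$ times its mean. Call this event $\mathcal E$. On $\mathcal E$,
\begin{equation}\label{eq:deg}
d_i=\Big(\int\eta+o(1)\Big)k\rho(X_i),\qquad v(\X_n\cap U)=\mu(U)+o(1),
\end{equation}
uniformly in $i$, and in $U$ from a bounded family of smooth sets.

\subsection{The field of a subgraph}

A \emph{frame} consists of a point $x_0\in\T$ and an orthogonal matrix $\mathcal R$. It defines coordinates $(y,z)\in\R^{d-1}\times\R$ by $x=x_0+\e\mathcal R(y,z)$, which we use for $|(y,z)|\le1/(4\e)$. Let $\nu=\mathcal Re_d$, $\rho_0=\rho(x_0)$ and $\varrho(y,z)=\rho(x)/\rho_0$. In these coordinates $\Pi$ has intensity $k\rho_0\varrho$. Put
\[
\widetilde\Pi=(k\rho_0)^{-1}\Pi-\varrho\,dy\,dz .
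\]
With $\sgn0=1$, the \emph{field} of the subgraph of a function $h$ is
\[
F_h(y,z)=\frac1{k\rho_0}\int\eta(y-y',z-z')\sgn(h(y')-z')\,\Pi(dy'dz').
\]
Let $\overline F_h$ be the same expression with $\Pi$ replaced by its intensity. We also write $P$ for the operator of convolution with $P$. The next two lemmas are proved in Section \ref{sec:app}.

\begin{lemma}\label{lem:field}
(i) If $|h(y')-z|\le\lambda\le1$ whenever $|y'-y|\le1$, then
\[
\overline F_h(y,z)=\varrho(y,z)\big[Ph(y)-z-2\beta\e\,\partial_\nu\log\rho(x)\big]+O(\lambda^3+\e\lambda+\e^2).
\]
(ii) There are $c_0,c_1>0$ such that the following holds on $\mathcal E$, for large $n$ and in every frame. If $\Lip h\le c_0$ on $\{|y'-y|\le1\}$ and $|z_0-h(y)|\le2c_0$, then
\[
F_h(y,z)\ge\min\{F_h(y,z_0),c_1\}\qquad\text{for } z\le z_0 .
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
For $j\ge1$, we have $\|\nabla P^{*j}\|_{L^1}\le Cj^{-1/2}$ and $\|D^2P^{*j}\|_{L^1}\le C/j$.
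\end{lemma}

\section{Correctors}\label{sec:corr}

We show that the scheme is consistent over $1/\e$ steps, in a window of radius $\e^{-1/2}$ in frame coordinates. Fix $A\ge1$. For a frame, a symmetric matrix $B$ and a number $V$, with $|B|,|V|\le A$, put
\[
q_t(y)=\tfrac\e2\,y\cdot By+\beta\e Vt .
\]

\begin{proposition}\label{prop:corr}
Suppose (I1) holds. With overwhelming probability there are functions $h_t=q_t+o(1)$ such that
\begin{equation}\label{eq:corr}
F_{h_t}(y,z)\ge\beta\e\big(\tr B-2\partial_\nu\log\rho(x_0)-V-o(1)\big)
\end{equation}
for all integers $0\le t\le1/\e$, all $|y|\le\e^{-1/2}$, and all $-\e^{-1/2}\le z\le h_{t+1}(y)$. The probability and the $o(1)$ terms are uniform in the frame, $B$ and $V$.
\end{proposition}

\begin{proof}
Put
\[
\theta=\ell^{-2},\qquad\delta=\ell^2(n\e^{d_*})^{-1/2}=o(\ell^{-3}),\qquad R=\e^{-1/2}+1 .
\]
Choose $T=2^M$ with $2/\e\le T<4/\e$, so that $M\le C\ell$. The letters $I,J$ denote dyadic subintervals of $\{0,\dots,T-1\}$. We write $|I|$ for the cardinality of $I$, $t_I$ for its first element, and $I^*$ for its parent. The whole interval is called the root.

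\smallskip
{\it Step 1: Layers.} We will construct functions $\psi_I$ on $\R^{d-1}$ with
\begin{equation}\label{eq:psi}
\|\psi_I\|_\infty\le\tfrac12\theta\e|I|,\qquad\Lip\psi_I\le\theta\sqrt\e .
\end{equation}
In terms of these, define
\[
h_t=q_t+\sum_{J\ni t}\big[\psi_J+\theta\e(t-t_J)\big],\qquad
p_I=q_{t_I}+\sum_{J\supsetneq I}\big[\psi_J+\theta\e(t_I-t_J)\big].
\]
Then $|h_t-q_t|\le C\theta=o(1)$. When $t$ increases by one, each of the $M+1$ terms in the sum for $h_t$ increases by at most $\theta\e$. Indeed, if the interval $J$ changes, the linear part drops by $\theta\e(|J|-1)$, while $\psi_J$ changes by at most $\theta\e|J|$. Hence
\begin{equation}\label{eq:zt}
h_{t+1}\le z_t:=h_t+\beta\e V+(M+1)\theta\e .
\end{equation}
Since $M\theta\to0$, with $A_1=\beta A+1$ we also have
\begin{equation}\label{eq:near}
|h_t-p_I|\le A_1\e|I|\quad(t\in I),\qquad |p_{I'}-p_I|\le A_1\e|I|\quad(I'\subset I).
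\end{equation}
Define the layer
\[
\Lambda_I=\{(y,z):\ |y|\le R,\ |z-p_I(y)|\le2A_1\e|I|\}.
\]
By \eqref{eq:near}, $\Lambda_I\subset\Lambda_{I^*}$. If $I$ is the root, let $\Lambda_{I^*}$ be the cylinder $\{|y|\le R,\ |z|\le A_2\}$. Here $A_2\ge 4A_1$ is a constant so large that all layers lie in $\{|z|\le A_2-2\}$. In all cases the shell $S_I=\Lambda_{I^*}\setminus\Lambda_I$ has vertical sections of length at most $C\e|I|$. By \eqref{eq:near},
\begin{equation}\label{eq:signs}
\sgn(h_t(y)-z)=\sgn(p_I(y)-z)\qquad\text{on } S_I,\text{ for every } t\in I .
\end{equation}

\smallskip
{\it Step 2: Definition of $\psi_I$.} We proceed from the root downwards. Once $\psi_J$ is defined for $J\supsetneq I$, so are $p_I$ and $S_I$. Put
\begin{align*}
N_I(y,z)&=\int_{S_I}\eta(y-y',z-z')\sgn(p_I(y')-z')\,\widetilde\Pi(dy'dz'),\\
f_I(y)&=N_I(y,p_I(y))+\sum_{J\supsetneq I}\big[N_J(y,p_I(y))-N_J(y,p_{I^*}(y))\big].
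\end{align*}
Let $\psi_I=\sum_{j=0}^{|I|-1}P^jf_I$ if this function satisfies \eqref{eq:psi}, and let $\psi_I=0$ otherwise. In the first case,
\begin{equation}\label{eq:res}
(P-1)\psi_I+f_I=P^{|I|}f_I .
\end{equation}
The function $\psi_I$ is determined by the points outside $\Lambda_I$. By induction along the ancestors of $I$, conditionally on the points outside $\Lambda_{I^*}$, the function $p_I$ and the set $S_I$ are deterministic, and $\Pi$ is still a Poisson process with its original intensity inside $\Lambda_{I^*}$. Thus $N_I$ is conditionally a compensated Poisson integral of a deterministic function. In the same way, so is
\[
N^t(y,z)=\int_{\Lambda_{\{t\}}}\eta(y-y',z-z')\sgn(h_t(y')-z')\,\widetilde\Pi(dy'dz'),
\]
conditionally on the points outside $\Lambda_{\{t\}}$.

\smallskip
{\it Step 3: The probabilistic estimate.} Let $\mathcal K(y)=c_d\,y/|y|^{d-1}$ be the vector field on $\R^{d-1}$ whose divergence is the Dirac mass. For $|w|\le A_2$, put
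\[
\Phi_J(y,w)=\int\mathcal K(y-y')\,N_J(y',p_J(y')+w)\,dy' ,
\]
so that $\dv_y\Phi_J(y,w)=N_J(y,p_J(y)+w)$. We claim that, with overwhelming probability, for all $J$ and $t$ and at all points,
\begin{equation}\label{eq:noise}
|N_J|+|\nabla N_J|+|\Phi_J|+|\partial_w\Phi_J|\le C\delta\e|J|^{1/2},\qquad|N^t|\le C\delta\e .
\end{equation}

At a given point, each of the first four quantities is an integral against $\widetilde\Pi$ over $S_J$. Its integrand is bounded by $C(1+|y-y'|)^{2-d}$, where $y'$ is the horizontal variable of integration. Its conditional variance is therefore at most
\[
\frac{C\e|J|}k\int_{|y'|\le R}(1+|y-y'|)^{4-2d}dy'\le\frac{C\ell\,\e^2|J|}{n\e^{d_*}}=C\ell^{-3}\delta^2\e^2|J| .
\]
Here we used that the integral is $O(\e^{-1/2})$ for $d=2$, and $O(\ell)$ for $d\ge3$. One point contributes at most $C/k\le C\ell^{-2}\delta\e$. By Bernstein's inequality, the bound fails at the given point with probability at most $2e^{-c\ell^2}$. The same argument applies to $N^t$.

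If $\Pi$ has at most $2n$ points, all these functions have Lipschitz constants polynomial in $n$. For $|y|>R+1$ the functions $N_J$ and $N^t$ vanish, while $\Phi_J$ and $\partial_w\Phi_J$ are locally constant in $y$ if $d=2$, and are $O(n^C/|y|)$ if $d\ge3$. A union bound over a grid of polynomial size, and over the $O(1/\e)$ intervals, proves the claim.

\smallskip
{\it Step 4: The bounds \eqref{eq:psi} hold.} Assume \eqref{eq:noise}. Summing a geometric series gives
\begin{equation}\label{eq:sum}
\sum_{J\supset I}\big(\|\nabla N_J\|_\infty+\|\partial_w\Phi_J\|_\infty\big)\le C\delta\sqrt\e .
\end{equation}
For $J\supsetneq I$, the functions $w_1=p_I-p_J$ and $w_0=p_{I^*}-p_J$ have Lipschitz constant at most $(M+1)\theta\sqrt\e\le\sqrt\e$, and $|w_1-w_0|\le C\e|I|$. By the chain rule, for $w=w_0$ or $w=w_1$,
\[
N_J(y,p_J(y)+w(y))=\dv\big[\Phi_J(y,w(y))\big]-\partial_w\Phi_J(y,w(y))\cdot\nabla w(y).
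\]
Also $N_I(y,p_I(y))=\dv\Phi_I(y,0)$. Using \eqref{eq:noise}, \eqref{eq:sum} and $\e|I|\le4$, we obtain $f_I=\dv b_I+e_I$, with
\[
|b_I|+|f_I|\le C\delta\e|I|^{1/2}+C\delta\sqrt\e\cdot\e|I|\le C\delta\e|I|^{1/2},\qquad|e_I|\le C\delta\e .
\]
Moreover $\Lip f_I\le C\delta\sqrt\e$, since $p_I$ and $p_{I^*}$ have slope $O(\sqrt\e)$ for $|y|\le R+1$. For $1\le j\le|I|$, Lemma \ref{lem:smooth} now gives
\[
\|P^jf_I\|_\infty\le C\delta\e|I|^{1/2}j^{-1/2},\qquad\Lip(P^jf_I)\le C\delta\e|I|^{1/2}j^{-1}.
\]
So $\sum_{j<|I|}P^jf_I$ has supremum at most $C\delta\e|I|$, and Lipschitz constant at most $C\delta\ell\sqrt\e$. As $\delta\ell=o(\theta)$, it satisfies \eqref{eq:psi}. Therefore \eqref{eq:res} holds for every $I$, and its right side is $O(\delta\e)$.

\smallskip
{\it Step 5: The field.} Fix $t$ and $|y|\le\e^{-1/2}$. We evaluate the field at the point $(y,z_t(y))$. The shells $S_J$, $J\ni t$, and the layer $\Lambda_{\{t\}}$ partition the cylinder. By \eqref{eq:signs},
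\[
F_{h_t}-\overline F_{h_t}=\sum_{J\ni t}N_J+N^t .
\]
We have $|z_t-p_{\{t\}}|\le C\e$, and the sum $\sum_{I\ni t}f_I(y)$ telescopes to $\sum_{J\ni t}N_J(y,p_{\{t\}}(y))$. So \eqref{eq:noise} and \eqref{eq:sum} give
\[
F_{h_t}-\overline F_{h_t}=\sum_{I\ni t}f_I(y)+o(\e).
\]
Next, since $(P-1)q_t=\beta\e\tr B$,
\[
Ph_t-z_t=\beta\e(\tr B-V)+\sum_{I\ni t}(P-1)\psi_I+o(\e).
\]
This quantity is $o(\sqrt\e)$ by \eqref{eq:psi}, while $\varrho=1+O(\sqrt\e)$. Apply Lemma \ref{lem:field}(i) with $\lambda=C\sqrt\e$, and then \eqref{eq:res}. We get
\[
F_{h_t}(y,z_t(y))=\beta\e\big(\tr B-2\partial_\nu\log\rho(x_0)-V\big)+\sum_{I\ni t}P^{|I|}f_I(y)+o(\e).
\]
The last sum is $O(\ell\delta\e)=o(\e)$. Now \eqref{eq:zt} and Lemma \ref{lem:field}(ii) give \eqref{eq:corr}.
\end{proof}

\section{Proofs of Theorems \ref{thm:motion} and \ref{thm:local}: Motion and local maxima}\label{sec:above}

Throughout this section (I1) holds. For each integer $A$, fix a net of mesh $n^{-2}$ in the set of data $(x_0,\mathcal R,B,V)$ with $|B|,|V|\leq A$. It has polynomial size. So almost surely, for every $A$ and all large $n$, the event $\mathcal E$ occurs and Proposition \ref{prop:corr} holds at all data in the net. We fix such a realization. The rest of the section is deterministic. Put
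\[
F_U(X_i)=\frac1{k\rho(X_i)}\sum_{l=1}^n\eta\Big(\frac{X_i-X_l}\e\Big)\sigma_U(X_l),
\]
which is non-decreasing in $U$.

\subsection{Barriers}

Let $\Omega$ be an open ball or the whole torus, let $\mathcal S$ be a compact time interval, and let $g$ be continuous on $\mathcal S$. A smooth function $\varphi$ on $\overline\Omega\times\mathcal S$ is a \emph{barrier with forcing $g$} if, on $\{\varphi=0\}$, we have $\nabla\varphi\ne0$ and the set $\{\varphi\ge0\}$ has outward velocity $V<-H_\rho+g$.

\begin{proposition}\label{prop:barrier}
Let $\varphi$ be a barrier with forcing $g$, and let $c>0$. The following holds for all large $n$. Let $U^j$, $j_0\le j\le j_1$, be any subsets of $\X_n$, with $s_j\in\mathcal S$, such that:
\begin{itemize}
\item[(i)] if $j<j_1$, $X_i\in\Omega$ and $F_{U^j}(X_i)\ge-\beta\e g(s_j)$, then $X_i\in U^{j+1}$;
\item[(ii)] $U^j$ contains each $X_i\in\Omega$ with $\varphi(X_i,s_j)\ge-c$, provided that $j=j_0$ or that $X_i$ is within distance $c$ of $\partial\Omega$.
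\end{itemize}
Then, for every $j$, the set $U^j$ contains each $X_i\in\Omega$ with $\varphi(X_i,s_j)\ge0$.
\end{proposition}

\begin{proof}
Suppose the conclusion first fails at step $j$, at the vertex $X_i$.

By (i) and \eqref{eq:deg}, a vertex of $\Omega$ that is missing at some step is within distance $\e$ of a vertex missing at the previous step. Follow such a chain backwards from $X_i$. Along it, $\varphi$ changes by at most $C\e$ per step. By (ii), it cannot reach step $j_0$, or come within distance $c$ of $\partial\Omega$, until $\varphi<-c$. Hence $j-j_0\ge\vartheta/\e$, for a constant $\vartheta\in(0,1)$ depending only on $\varphi$ and $c$. The first link of the chain, and the minimality of $j$, also give $0\le\varphi(X_i,s_j)\le C\e$.

Take a frame at the point $x_0$ of $\{\varphi(\cdot,s_j)=0\}$ nearest to $X_i$, with $\nu$ the outer normal. Then $X_i=(0,z_i)$ with $-C\le z_i\le0$. Let $T=\lfloor\vartheta/\e\rfloor$, and consider the window $\{|y|\le\e^{-1/2}+1,\ |z|\le\e^{-1/2}\}$. By Taylor's formula, for $-T\le t\le0$, the set $\{\varphi(\cdot,s_{j+t})\ge0\}$ is, in this window, the subgraph of $q_t+o(1)$. Here $V$ is the velocity and $\tr B=-H$. Thus
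\[
\tr B-2\partial_\nu\log\rho(x_0)-V\ge-g(s_j)+c'
\]
for a constant $c'>0$. For a small constant $\zeta>0$, put
\[
q'_t(y)=q_t(y)-\zeta\e|y|^2+\zeta\e t+\zeta\vartheta/2 .
\]
The coefficients of $q'_t$ satisfy the same inequality with $c'/2$. We have $q'_0(0)=\zeta\vartheta/2$. On the other hand, $q'_t\le q_t-\zeta\vartheta/2+o(1)$ when $t=-T$, and also when $|y|\ge\e^{-1/2}$.

Apply Proposition \ref{prop:corr} to $q'_t$, after shifting time by $T$, shifting the origin vertically by $O(1)$, and passing to the nearest data in the net. The last operation changes the graphs above by $o(1)$, and we use the resulting frame from now on. We obtain functions $h_t=q'_t+o(1)$ such that
\begin{equation}\label{eq:drive}
F_{h_t}(y,z)\ge\beta\e\big(-g(s_j)+c'/4\big)\quad\text{for }|y|\le\e^{-1/2},\ -\e^{-1/2}\le z\le h_{t+1}(y).
\end{equation}

We claim that, for $-T\le t<0$, the set $U^{j+t}$ contains all vertices of the window with $z\le h_t(y)$. Those with $t=-T$, with $|y|>\e^{-1/2}$, or with $z<1-\e^{-1/2}$ lie in $\{\varphi\ge0\}$, and so are covered by the minimality of $j$. For the others we use induction. If the claim holds at $t$, then $F_{U^{j+t}}\ge F_{h_t}/\varrho$ at these vertices. Since $\varrho=1+o(1)$, \eqref{eq:drive} and (i) put those with $z\le h_{t+1}(y)$ in $U^{j+t+1}$. This proves the claim. The last induction step shows that $X_i\in U^j$, because $X_i$ lies below the graph of $h_0$. This is a contradiction.
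\end{proof}

\subsection{Proof of Theorem \ref{thm:motion}}\mbox{}

{\it Part (a).} Both $U^j$ and its complement satisfy (i) with any constant $g<0$. A barrier with zero forcing is a barrier for such a $g$ close to zero. So it suffices to treat $\{u>0\}$.

Let $O$ be the set of points of $\T\times[0,\infty)$ having a neighborhood in which, for all large $n$, every pair $(X_i,s_j)$ satisfies $X_i\in U^j$. It is relatively open. For small $r$, the function
\begin{equation}\label{eq:ball}
r^2-|x-x_*|^2-2d(s-s'),\qquad s'\le s\le s'+r^2/(4d),
\end{equation}
is a barrier with zero forcing on the ball of radius $2r$ about $x_*$. With $s'=0$, Proposition \ref{prop:barrier} shows that $\{u_0>0\}\times\{0\}\subset O$.

We show that $\chi=\mathbf 1_O$ is a viscosity supersolution of \eqref{eq:level}. Let $\chi-\varphi$ have a strict local minimum, equal to zero, at $(x_*,s_*)$ with $s_*>0$. If this point is in $O$, then $\chi$ is locally constant and there is nothing to prove. Otherwise, near this point, $\{\varphi\ge0\}\setminus\{(x_*,s_*)\}\subset O$.

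Suppose $\nabla\varphi(x_*,s_*)\ne0$ and the supersolution inequality fails. Then on a small cylinder centered at $(x_*,s_*)$, the function $\varphi+c$ is a barrier for all small $c$. The part of $\{\varphi\ge0\}$ on the boundary of the cylinder is a compact subset of $O$, so (ii) holds for $\varphi+c$ when $c>0$ is small. Proposition \ref{prop:barrier} gives $(x_*,s_*)\in O$, a contradiction.

If $\nabla\varphi(x_*,s_*)=0$, it is enough to consider the case $D^2\varphi(x_*,s_*)=0$ and to prove $\partial_s\varphi(x_*,s_*)\ge0$ (cf. \cite{BG}). Suppose $\partial_s\varphi(x_*,s_*)<0$. For small $r$ and $s'=s_*-r^2/(8d)$, Taylor's formula gives $\varphi(x,s')>0$ for $|x-x_*|\le2r$. These points are in $O$, and the barrier \eqref{eq:ball} again gives $(x_*,s_*)\in O$, a contradiction.

For $\delta>0$, the function $\min(1,u_+/\delta)$ solves \eqref{eq:level} and lies below $\chi$ initially. By comparison, $\{u\ge\delta\}\subset O$. Part (a) follows by compactness.

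\smallskip
{\it Part (b).} Let $r(x,s)$ be the signed distance to $\partial U(s)$, positive inside, and modified away from the boundary so as to be smooth. For constants $\delta,\Gamma>0$, put $\varphi^\pm=\pm r-\delta e^{\Gamma s}$. Consider the inclusions
\begin{equation}\label{eq:sand}
\X_n\cap\{\varphi^+(\cdot,s_j)\ge0\}\subset U^j,\qquad\X_n\cap\{\varphi^-(\cdot,s_j)\ge0\}\subset(U^j)^c .
\end{equation}
While they hold, \eqref{eq:deg} gives $|v(U^j)-\mu(U(s_j))|\le C\delta e^{\Gamma s_j}+o(1)$. So, by \eqref{eq:scheme} and \eqref{eq:deg}, $U^j$ and its complement satisfy (i) with
\[
g^\pm(s)=\mp\kappa\big(2\mu(U(s))-1\big)-C_1\delta e^{\Gamma s}.
\]
The constant $C_1$ does not depend on $\delta$ or $\Gamma$, as long as $\delta e^{\Gamma S}$ is small. On $\{\varphi^\pm=0\}$, the curvature differs from that of $\{\pm r\geq0\}$ by $O(\delta e^{\Gamma s})$, and the velocity is smaller by $\Gamma\delta e^{\Gamma s}+O(\delta e^{\Gamma s})$. So $\varphi^\pm$ is a barrier with forcing $g^\pm$, if $\Gamma$ is large and then $\delta$ is small. Condition (ii) holds with $\Omega=\T$ and $c=\delta/2$. Applying Proposition \ref{prop:barrier} up to the first step at which \eqref{eq:sand} fails shows that there is no such step. As $\delta$ is arbitrarily small, (b) follows.\qed

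\subsection{Proof of Theorem \ref{thm:local}}

Suppose that $H_\rho(x)<g<p_{ab}$ for a real number $g$. Near $x$, for large $n$, all vertices belong to $U_{n,a}$ or $U_{n,b}$. By stability and \eqref{eq:gain}, a vertex $X_i\in U_{n,b}$ near $x$ satisfies
\[
k\rho(X_i)F_{U_{n,a}}(X_i)\le\tau-\gamma d_i\big(v(U_{n,b})-v(U_{n,a})\big)+\gamma d_i^2/2m .
\]
We have $\tau+\gamma d_i^2/2m=o(k\e)$. So \eqref{eq:deg} and \eqref{eq:sub} give $F_{U_{n,a}}(X_i)<-\beta\e g$. In other words, the constant sequence $U^j=U_{n,a}$ satisfies (i) near $x$.

Write $E=\{\varphi_0>0\}$ near $x$, with $\nabla\varphi_0\ne0$. Let $\Omega$ be the ball of radius $r$ about $x$, and put
\[
\varphi(x',s)=\varphi_0(x')-|x'-x|^4+\zeta(s-\tfrac12),\qquad0\le s\le1 .
\]
If $r$ is small, and then $\zeta>0$ is small, this is a barrier with forcing $g$. For small $c$, the points that occur in (ii) lie in a compact subset of $E$. That set is disjoint from every limit set other than $C_a$, so its vertices belong to $U_{n,a}$ for large $n$. By Proposition \ref{prop:barrier}, at times close to $1$, all vertices in a fixed neighborhood of $x$ belong to $U_{n,a}$. This contradicts $x\in C_b$.

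For the last assertion, take for $E$ each side of the hypersurface in turn. This gives $H_\rho\ge p_{ab}$ and $-H_\rho\ge p_{ba}=-p_{ab}$.\qed

\section{Proof of Theorem \ref{thm:pin}: Pinning}\label{sec:below}

\subsection{Cohesive sets}

The theorem follows from the existence of sets that hold on to all their vertices.

\begin{proposition}\label{prop:coh}
Suppose (I2) holds. Fix $A,\tau>0$, an open set $U\subset\T$ and a compact set $\mathcal C\subset U$. Almost surely, for all large $n$, there is a set $W$ with $\X_n\cap\mathcal C\subset W\subset\X_n\cap U$ such that
\begin{equation}\label{eq:coh}
w_i(W)-w_i(W^c)\ge A\e d_i-\tau\qquad\text{for all }X_i\in W .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:pin}]
We may assume $\tau<\eta(0)$. Choose $A$ with $\gamma\le A\e$. Take sets $W^+\subset U$ and $W^-\subset\T\setminus\overline U$ satisfying \eqref{eq:coh}, which together contain all vertices at distance at least $\delta$ from $\partial U$. By \eqref{eq:scheme} and induction, $W^+\subset U^j$ and $W^-\cap U^j=\emptyset$ for all $j$. This proves (a).

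For (b), maximize $Q^\gamma$ over the partitions whose first community contains $W^+$ and whose second contains $W^-$. Moving a vertex outside $W^+\cup W^-$ has gain at most zero. Moving a vertex of $W^\pm$ has gain at most $\tau$, by \eqref{eq:gain} and \eqref{eq:coh}. Now let $\delta\to0$ slowly.
\end{proof}

We prove Proposition \ref{prop:coh} in the next two subsections. If $d\ge3$, then $k\e\ell\to0$. If $d=2$, we treat separately those $n$ with $k\e\ell^2\le1$ and those with $k\e\ell^2>1$.

\subsection{Pinning by single vertices}

\begin{proof}[Proof of Proposition \ref{prop:coh} when $k\e\ell\to0$]
Almost surely $\Delta:=\max_id_i\le C(k+\ell)$ for large $n$, so $\e\Delta\ell\to0$. Start with $W=\X_n\cap U$, and repeatedly delete a vertex for which $w_i(W^c)-w_i(W)>\tau/2$. The final set satisfies \eqref{eq:coh}, since $A\e\Delta\to0$.

Suppose a vertex $X\in\mathcal C$ is deleted. Let $r_0$ be the distance from $\mathcal C$ to $\T\setminus U$, and let $D_r$ be the set of deleted vertices within distance $r$ of $X$. For $r+\e<r_0$, add up the inequalities that held when the vertices of $D_r$ were deleted. An edge inside $D_r$ contributes once with each sign. Any other positive contribution comes from an edge to $D_{r+\e}\setminus D_r$. Therefore
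\[
\tfrac\tau2|D_r|\le\Delta\,|D_{r+\e}\setminus D_r| .
\]
Iterating gives $n\ge(1+\tau/2\Delta)^{r_0/\e-2}$, which is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard}]
Let $\mathrm{Cut}$ be the total weight of the edges between different communities. Then
\[
m\big(1-1/K-Q^1\big)=\mathrm{Cut}+m\sum_a\big(v(U_a)-1/K\big)^2\ge0,
\]
and each move lowers this quantity by more than $\tau$. Initially, $\mathrm{Cut}$ has mean $O(nk\e)$. The sum of the degrees in a Lipschitz set $U$ has mean $(n-1)k(\int\eta\int_U\rho^2+O(\e))$ and variance $O(nk^2)$. So, in probability, $m=O(nk)$ and $v(U_a)=1/K+O(\e+n^{-1/2})$. The number of moves is therefore $O(nk\e+k)=o(n)$ in probability.
\end{proof}

\subsection{Collective pinning in the plane}\label{sec:plane}

Now let $d=2$ and $k\e\ell^2>1$. Then $k^3\ge n/\ell^4$, so $k\ge n^{1/4}$. Put
\[
Y=\ell k^{1/3},\qquad Z=\ell^{3/2},\qquad f=\beta Z/Y^2=\beta\ell^{-1/2}k^{-2/3},\qquad\omega=\ell^2k^{-1/2}.
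\]
Note that $Z^2=Y^3/k$, and that (I2) implies $\e=o(f)$.

Fix a frame, and let $\bar\eta(u)=\int\eta(y,u)\,dy$. Given an initial height $\xi(-4Y)$, define a curve $\xi$ on $[-4Y,4Y]$ by
\begin{equation}\label{eq:sde}
\xi'(y)=\frac f\beta(y+4Y)-\frac1\beta\int_{-4Y\le y'\le y}\bar\eta(u)\sgn(u)\,\widetilde\Pi(dy'dz'),\qquad u=\xi(y')-z'.
\end{equation}
Between the points of $\Pi$ this is a smooth second order differential equation. It has a unique solution, which is adapted as $y$ increases, so the integral is a martingale. Call $\xi$ an \emph{arch} if
\[
|\xi|<6Z\ \text{ on }[-4Y,4Y],\qquad\xi>3Z\ \text{ on }[-Y,Y],\qquad\xi<-3Z\ \text{ for }|y|\ge3Y .
\]
Fix $N$ distinct numbers in $[-5,-4]$, and use $Z$ times these as initial heights. Call the frame \emph{good} if one of the $N$ solutions is an arch. This event depends only on the points in the box $\{|y|\le4Y,\ |z|\le7Z\}$. To define the solutions outside the box, we continue $\Pi$ as a Poisson process on the whole plane.

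\begin{lemma}\label{lem:good}
For every $p>0$ there is an $N$ such that, for large $n$, each frame is good with probability at least $1-p$.
\end{lemma}

\begin{proof}
Take any sequence of frames along which $\rho_0$ converges. Put $G_a(s)=\xi_a(Ys)/Z$ for the $N$ solutions. Then $G_a'(s)-(s+4)$ is a martingale with jumps of size $O(Y/(Zk))=o(1)$. Since $Z^2=Y^3/k$, its predictable quadratic variation tends to $\varsigma^2(s+4)$, where $\varsigma^2=\int\bar\eta^2/(\beta^2\rho_0)$. By the martingale central limit theorem, it converges to a Brownian motion. Hence the family $(G_a,G_a')_{a\le N}$ is tight.

The cross variation of $G'_a$ and $G'_b$ grows at a bounded rate, and only while $|G_a-G_b|\le2/Z$. So in any limit it is absolutely continuous and is carried by the times at which $G_a=G_b$. Let $D=G_a-G_b$ in the limit, with $a\ne b$. Until $(D,D')$ hits the origin, the zeros of $D$ are isolated, so the cross variation vanishes and $D'$ is a Brownian motion. A Brownian motion and its integral, started away from the origin, almost surely never vanish together \cite{McKean}. Thus all cross variations vanish identically. By L\'evy's characterization, the limits $G_a$ are independent.

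The conditions defining an arch are open. By the support theorem for Brownian motion, each limit $G_a$ satisfies them with probability at least some $c>0$, uniformly in its initial height in $[-5,-4]$ and in $\rho_0$. Choose $N$ with $(1-c)^N<p$.
\end{proof}

\begin{lemma}\label{lem:arch}
With overwhelming probability, uniformly in the frame, the following holds. If one of the $N$ solutions $\xi$ is an arch, then there is a function $h$ with $|h-\xi|\le1$ such that
\[
F_h(y,z)\ge f/2\qquad\text{for }|y|\le4Y-1,\quad-\ell^4\le z\le h(y).
\]
\end{lemma}

\begin{proof}
Let $\Theta=\frac12(P*|\cdot|-|\cdot|)$. It is even and supported in $[-1,1]$, with $\int\Theta=\beta$, and $(P-1)\xi=\Theta*\xi''$. For each $u$, the function
\[
\mathsf R_u=\beta^{-1}\bar\eta(u)\,\Theta-\eta(\cdot,u)
\]
is even and compactly supported, and has integral zero. Its Fourier transform vanishes to second order at the origin. The function $1-\widehat P$ vanishes only there, and exactly to second order. So $(P-1)r_u=\mathsf R_u$ has the solution given by
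\[
\widehat r_u=-\widehat{\mathsf R}_u-\widehat P\,\widehat{\mathsf R}_u/(1-\widehat P).
\]
Thus $r_u+\mathsf R_u$ is a Schwartz function, uniformly in $u$, and $r_u=0$ for $|u|\ge1$. With $u=\xi(y')-z'$, and integrating over $|y'|\le4Y$, define
\[
\psi(y)=\int r_u(y-y')\sgn(u)\,\widetilde\Pi(dy'dz'),\qquad h=\xi+\psi .
\]
For functions $a$ and $b$, put
\[
S_y(a,b)=\int\eta(y-y',a(y')-z')\sgn(b(y')-z')\,\widetilde\Pi(dy'dz').
\]
By \eqref{eq:sde} and the choice of $r_u$, for $|y|\le4Y-1$,
\begin{equation}\label{eq:exact}
(P-1)h(y)=f-S_y(\xi,\xi).
\end{equation}

The integrands defining $\xi'$, $\psi$, $\psi'$ and $S_y(\xi,\xi)$ are predictable. Apply Bernstein's inequality on a grid of mesh $1/k$. Between grid points, these quantities change by $O(\ell^2/k)$ with overwhelming probability. We find that, with overwhelming probability,
\[
|\xi'|\le\lambda:=\ell^3k^{-1/3},\qquad|\psi|+|\psi'|+|S_y(\xi,\xi)|\le\omega,
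\]
and that $\xi'$ oscillates by at most $\omega$ on intervals of length two.

We have $F_h(y,h(y))=\overline F_h(y,h(y))+S_y(h(y),h)$, where the first argument of $S_y$ is a constant function. On $[y-1,y+1]$, each of $\xi$, $h$ and this constant is an affine function plus a remainder whose supremum and Lipschitz constant are $O(\omega)$. Also $|h-\xi|\le\omega$, and $|h(y)-\xi|\le C\lambda\le\sqrt\omega$. So Lemma \ref{lem:chain} below gives
\[
S_y(h(y),h)=S_y(\xi,\xi)+O(\ell^Ck^{-3/4}).
\]
In the box, $\varrho=1+O(\e Y)$. By Lemma \ref{lem:field}(i) and \eqref{eq:exact},
\[
F_h(y,h(y))=f+O\big(\e+\e Y\omega+\lambda^3+\ell^Ck^{-3/4}\big)=f+o(f).
\]
Lemma \ref{lem:field}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coh} when $d=2$ and $k\e\ell^2>1$]
A union of sets satisfying \eqref{eq:coh} satisfies \eqref{eq:coh}. So we may assume that $\mathcal C$ and $U$ are concentric discs. Fix a radius $r$ strictly between their radii.

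\smallskip
{\it Step 1: A ring of good frames.} Take $\lfloor2\pi r/(\e Y)\rfloor$ equally spaced rays from the center, indexed cyclically by $i$. Let $J=\lfloor\ell^2\rfloor$. For $0\le j\le J$, the site $(i,j)$ is the frame on ray $i$ at radius $r+j\e Z$, with $\nu$ pointing outwards. Consider two sites whose rays are a bounded number apart. At points with $|y|\le CY$ and $|z|\le CJZ$, their coordinates differ by the obvious translation, up to a vertical error $O(\e Y^2)=o(Z)$ and a horizontal error $o(Y)$. In particular, the goodness of the sites has a bounded range of dependence.

We follow the argument of \cite{DDGHS}. Consider paths that start in row $0$ and take two kinds of steps: from a site $(i,j)$ that is not good to $(i,j+1)$, and from any site $(i,j)$ with $j\ge1$ to $(i\pm1,j-1)$. A self-avoiding path of length $l$ takes at least $l/2$ steps of the first kind, from distinct sites. By Lemma \ref{lem:good} and the bounded range of dependence, the probability that some path reaches row $J$ is at most $n\sum_{l\ge J}(3p^c)^l$, where $c>0$ is an absolute constant. For small $p$, therefore, no path does so, with overwhelming probability. Let $j(i)$ be the highest row reached on ray $i$. Then $(i,j(i))$ is good, and $|j(i+1)-j(i)|\le1$.

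\smallskip
{\it Step 2: The set $W$.} In the frame $(i,j(i))$, take the function $h$ given by Lemma \ref{lem:arch}, and define the $i$th cap to be
\[
\{|y|\le4Y,\ -(J+20)Z\le z\le h(y)\}.
\]
Let $W$ consist of the vertices in the caps and in the disc of radius $r-10\e Z$. For large $n$, we have $\X_n\cap\mathcal C\subset W\subset U$. The caps cover the annulus between the radii $r-19\e Z$ and $r-8\e Z$. So a vertex of the disc has all its neighbors in $W$, and satisfies \eqref{eq:coh}.

Any other vertex $X_l\in W$ lies in some cap $i$, far above its lower edge. If it has $|y|>4Y-1$ there, then $z\le-3Z+1$. In the frame of cap $i+4$ or $i-4$, it then has $|y|\le Y$ and $z\le(1+o(1))Z<h(y)$. So in all cases $X_l$ lies in a cap in which $|y|\le4Y-1$, and all its neighbors below the graph of $h$ belong to $W$. Lemma \ref{lem:arch} gives
\[
w_l(W)-w_l(W^c)\ge k\rho_0f/2-\eta(0).
\]
This exceeds $A\e d_l$, because $kf\to\infty$, $\e=o(f)$ and $d_l\le Ck$.
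\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:field}}

For constant density, the mean field is
\begin{align*}
\mathsf M(y,z)&=\iint\eta(y-y',u)\sgn(h(y')-z-u)\,du\,dy'\\
&=2\int\!\!\int_0^{h(y')-z}\eta(y-y',u)\,du\,dy' .
\end{align*}
Since $\eta(y,u)=\eta(y,0)+O(u^2)$, under the hypothesis of (i) we have $\mathsf M=Ph(y)-z+O(\lambda^3)$. On the support of the kernel,
\[
\varrho(y',z+u)=\varrho(y,z)\big[1+\e\nabla\log\rho(x)\cdot\mathcal R(y'-y,u)\big]+O(\e^2).
\]
In the contribution of the linear term, we may replace $\sgn(h(y')-z-u)$ by $-\sgn u$, at a cost $O(\e\lambda)$. The horizontal part then integrates to zero, and the vertical part gives $-2\beta\e\varrho\,\partial_\nu\log\rho(x)$. This proves (i).

For (ii), the integrands defining $F_h$ and $\partial_zF_h$ are bounded, and are Lipschitz on either side of a Lipschitz graph. So, on $\mathcal E$, uniformly in $h$ and in the frame,
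\[
F_h=\varrho\,\mathsf M+o(1),\qquad\partial_zF_h=\varrho\,\partial_z\mathsf M+o(1).
\]
Choose $c_0$ so that $2\int\eta(y,u(y))\,dy\ge\frac12$ whenever $|u|\le3c_0$. If $|z-h(y)|\le2c_0$, then $\partial_z\mathsf M\le-\frac12$, so $F_h$ is decreasing in $z$. If $z\le h(y)-2c_0$, then $h(y')-z\ge c_0$ for $|y'-y|\leq1$, so $\mathsf M\ge c_0/2$. As $\varrho$ is bounded below, (ii) follows.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}

Since $P\ge0$ has bounded second derivatives, $|\nabla P|^2\le CP$. So its Fisher information $\mathcal I(P)=\int|\nabla P|^2/P$ is finite. The score of a sum of $j$ independent variables with density $P$ is the conditional expectation, given the sum, of the average of their scores. This gives Stam's inequality $\mathcal I(P^{*j})\le\mathcal I(P)/j$. By the Cauchy--Schwarz inequality, $\|\nabla P^{*j}\|_{L^1}\le\mathcal I(P^{*j})^{1/2}$. For the second bound, split $P^{*j}$ into two nearly equal factors and differentiate each once.\qed

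\subsection{A uniform estimate in the plane}

We use the notation of Subsection \ref{sec:plane}. Fix a constant $C_0$. Let $\mathcal H_y$ be the class of functions on $[y-1,y+1]$ that are bounded by $7Z$, and are the sum of an affine function and a remainder whose supremum and Lipschitz constant are at most $C_0\omega$.

\begin{lemma}\label{lem:chain}
With overwhelming probability, the following holds for all $|y|\le4Y$ and all $a,b,a',b'\in\mathcal H_y$. If $\|a-a'\|_\infty\le\sqrt\omega$ and $\|b-b'\|_\infty\le C_0\omega$, then
\[
|S_y(a,b)-S_y(a',b')|\le\ell^Ck^{-3/4}.
\]
\end{lemma}

\begin{proof}
Since $\eta$ is Lipschitz, it is enough to consider $y$ in a grid of mesh $1/k$. Let $\delta$ run over the numbers $2^{-j}\omega$ that are at least $k^{-3/4}$. The class $\mathcal H_y$ has a $\delta$-net in the supremum norm with at most $\exp(C(\omega/\delta+\ell))$ elements.

If the first arguments of $S_y$ differ by $O(\sqrt\delta)$ and the second by $O(\delta)$, then the squared difference of the integrands has integral $O(\delta)$. Apply Bernstein's inequality and a union bound over the elements of the nets at scales $\delta$ and $2\delta$. With overwhelming probability, all such differences between net elements are at most
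\[
C\Big(\frac{\omega+\delta\ell^2}k\Big)^{1/2}+C\,\frac{\omega/\delta+\ell^2}k\le\ell^Ck^{-3/4}.
\]
This covers the $O(\ell)$ links between successive nets. It also covers the link between the approximations of $(a,b)$ and $(a',b')$ at scale $\omega$.

At the finest scale, $\delta$ is of order $k^{-3/4}$. By the same union bound, the $\delta$-neighborhood of the graph of each net element contains at most $\ell^Ck^{1/4}$ points. So replacing $a$ and $b$ by their approximations at that scale changes $S_y$ by at most $\ell^Ck^{-3/4}$. Adding these bounds proves the lemma.
\end{proof}

\end{document}
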